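\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\restatedname}{}
\newtheorem*{restatedinner}{\restatedname}
\newenvironment{restated}[2]
 {\renewcommand{\restatedname}{#1 \ref{#2}}\begin{restatedinner}}
 {\end{restatedinner}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Sharp constants in divisor function inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the minimal order, including the leading constant, of the sum of $\tau(d)^\beta$ over the divisors $d\le n^\delta$ of $n$, as a function of $\tau(n)$. This sharpens a theorem of Brady, which gives the exponent. The constant depends on the denominator of $\delta$. We also find the exact best constant in Brady's inequality for all exponents close to the critical one, and we lower the exponent $7$ in an inequality of Lay to its optimal value $\log_2(15/7)$.
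\end{abstract}

\section{Introduction}

Fix $\beta\ge0$ and $0<\delta<1$, and put
\[
S(n)=\sum_{\substack{d\mid n\\ d\le n^\delta}}\tau(d)^\beta.
\]
How small can $S(n)$ be in terms of $\tau(n)$, and what is the least constant $C(s)\le\infty$ such that
\begin{equation}\label{main}
\tau(n)^s\le C(s)S(n)
\end{equation}
for every $n$? Inequalities of this kind go back to van der Corput and Landreau \cite{landreau}. Write
\[
H(\delta)=-\delta\log_2\delta-(1-\delta)\log_2(1-\delta),\qquad
\sigma=\beta\delta+H(\delta),\qquad \rho=2^\beta\,\frac{1-\delta}{\delta}.
\]
Following work of Iwaniec and Munshi \cite{im} and Munshi \cite{munshi} on squarefree $n$, Brady \cite{brady} proved that $C(s)$ is finite when $\delta\le\frac12$ and $s<\sigma$. The exponent $\sigma$ cannot be increased. Indeed, if $n$ is a product of $k$ distinct primes from $[P,2P]$, and $P$ is large in terms of $k$ and $\delta$, then
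\begin{equation}\label{example}
\tau(n)=2^k,\qquad S(n)\le M_k:=\sum_{0\le i\le\delta k}\binom ki2^{\beta i}.
\end{equation}

We determine what happens at the exponent $\sigma$ itself. Whenever $\delta$ is rational we write $\delta=a/b$ in lowest terms. Set
\[
\eta=\begin{cases}1/b&\text{if }\delta=a/b,\\ 0&\text{if $\delta$ is irrational,}\end{cases}
\qquad\qquad
K=\frac{\rho^\eta}{(\rho-1)\sqrt{2\pi\delta(1-\delta)}}.
\]
The following is our main theorem. It is proved in section 4, as are the other results stated here.

\begin{restated}{Theorem}{result}
If $\rho>1$, then
\[
\liminf_{\tau(n)\to\infty}\frac{\sqrt{\omega(n)}\,S(n)}{\tau(n)^\sigma}=K.
\]
In any sequence along which this lower limit is attained, all but finitely many terms are squarefree and satisfy $S(n)\ge M_{\omega(n)}$.
\end{restated}

Thus Brady's bound $S(n)\gg_\eps\tau(n)^{\sigma-\eps}$ becomes $S(n)\gg\tau(n)^\sigma/\sqrt{\omega(n)}$ for $n>1$, and the minimal order of $S(n)$ is $K\tau(n)^\sigma/\sqrt{\log_2\tau(n)}$. The condition $\rho>1$ holds throughout Brady's range, except in the trivial case $(\beta,\delta)=(0,\frac12)$, where $S(n)=\lceil\tau(n)/2\rceil$. We also remove the restriction $\delta\le\frac12$ altogether.

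\begin{restated}{Corollary}{range}
The constant $C(s)$ is finite if and only if either $\rho>1$ and $s<\sigma$, or $\rho\le1$ and $s\le\log_2(1+2^\beta)$.
\end{restated}

By \eqref{example} we always have
\[
C(s)\ge C^*(s):=\sup_{k\ge0}\frac{2^{sk}}{M_k}.
\]
Near the critical exponent this is an equality.

\begin{restated}{Theorem}{near}
If $\rho>1$, there is an $s_0<\sigma$ such that $C(s)=C^*(s)$ for $s_0<s<\sigma$. As $s$ increases to $\sigma$,
\[
C(s)\sim\frac1{K\sqrt{2e(\sigma-s)\log2}}.
\]
\end{restated}

For $\delta=1/b$ we have an exact result for every $s$, in terms of the coefficients $\tau_z(n)$ of the $z$th power of the Riemann zeta function. Note that $\tau_{2^s}(n)=\tau(n)^s$ for squarefree $n$.

\begin{restated}{Theorem}{unit}
Let $\delta=1/b$ and $s\ge0$. For every $n$,
\[
\tau_{2^s}(n)\le C^*(s)\sum_{\substack{d\mid n\\ d\le n^{1/b}}}\tau_{2^\beta}(d).
\]
The constant is best possible, and the supremum defining it may be restricted to $k\equiv-1\pmod b$. If $\beta\le1\le s$, then $C(s)=C^*(s)$.
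\end{restated}

The last assertion gives a finite constant only for $b\le4$, but this includes the case in which explicit constants have been sought. Friedlander and Iwaniec \cite{opera} proved $\tau(n)\le256\sum\tau(d)^8$, the sum being over divisors $d\le n^{1/4}$. Lay \cite{lay} improved this to $\tau(n)\le8\sum\tau(d)^7$, showed that $8$ cannot be lowered, and asked for the least exponent that works with a given constant.

\begin{restated}{Corollary}{quarter}
For every $n$,
\[
\tau(n)\le\frac{128}{15}\sum_{\substack{d\mid n\\ d\le n^{1/4}}}\tau(d)
\qquad\text{and}\qquad
\tau(n)\le8\sum_{\substack{d\mid n\\ d\le n^{1/4}}}\tau(d)^{\log_2(15/7)}.
\]
Neither $128/15$ nor $\log_2(15/7)=1.0995\ldots$ can be lowered.
\end{restated}

We do not know whether $C(s)=C^*(s)$ for all $s<\sigma$ when $\rho>1$, and we have not made $s_0$ explicit.

The proofs put the primes dividing $n$ exactly once in a random order, and study the number $J$ of them needed to pass $n^\delta$. The sum $S(n)$ is essentially an exponential moment of $J$, so by Jensen's inequality it is enough to bound $\EE[J]$ from below to within $o(1)$. We do this in section 2. For squarefree $n$, the order of magnitude alone can be read off from bounds of Manickam--Mikl\'os--Singhi type (see \cite{mms}, which covers $\delta\le\frac14$). Those bounds treat one value of $\omega(d)$ at a time and lose a constant factor, and we do not use them.

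For repeated primes we use Brady's idea of sampling a divisor from a distribution of large entropy. In section 3 we observe that his distribution comes from the cycles of a random permutation. This description lets us keep the factor $\rho^{1/b}$ for general $n$, and it also reduces Theorem \ref{unit} to a statement about subsets.

Implied constants may depend on $\beta$ and $\delta$, and $\log$ is the natural logarithm.

\section{Lower bounds on the number of subsets of small weight}

Give each $\nu\in\{1,\dots,k\}$ a weight $w_\nu=1+\xi_\nu>0$, where $\sum\xi_\nu=0$, and put $V=\sum\xi_\nu^2$. We write $w(A)$ and $\xi(A)$ for sums over a subset $A$. With $x=2^\beta$, set
\[
T(t)=\sum_{A:\,w(A)\le t}x^{|A|},\qquad c_i=\binom kix^i,\qquad F(j)=\sum_{0\le i<j}c_i.
\]
Order $\{1,\dots,k\}$ uniformly at random, let $A_i$ consist of the first $i$ elements, and put
\[
Z_i=\xi(A_i),\qquad y(i,t)=\PP[w(A_i)\le t],\qquad J(t)=\#\{0\le i\le k: w(A_i)\le t\}.
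\]
Then $y(i,t)=\PP[J(t)>i]$, so
\begin{equation}\label{chain}
\EE[J(t)]=\sum_{i=0}^ky(i,t),\qquad T(t)=\sum_{i=0}^kc_iy(i,t)=\EE[F(J(t))].
\end{equation}

We start with an exact bound for $\delta=1/b$. For $x=1$ its first inequality is known from work of Kleitman \cite{kleitman} and of Frankl and Kupavskii \cite{fk} on families with no $b$ disjoint members. Frankl's theorem on the binomial norm \cite{frankl}, which gives $\EE[J(k/b)]\ge(k+1)/b$, is closely related.

\begin{thm}\label{cut}
Let $\delta=1/b$ and $k+1=bj+i$, where $j\ge1$ and $0\le i\le b$. Then
\[
T(k/b)\ge F(j)+\frac ibc_j\ge M_{bj-1}^{1-i/b}M_{bj+b-1}^{i/b}.
\]
\end{thm}
\begin{proof}
Cut the random ordering into blocks from the left, completing a block as soon as its weight exceeds $k/b$. At most $b-1$ blocks are completed. For $1\le l\le b$, let $L_l$ be the length of the $l$th block if it is completed. For the first incomplete block, which may be empty, let $L_l$ be its length plus one, and let all later $L_l$ be zero. Then $\sum L_l=k+1$.

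Condition on the first $l-1$ blocks, supposing them complete. Then $L_l$ counts the initial segments of the remaining list that have weight at most $k/b$, the empty one included. The remaining list is uniformly ordered, so $L_l$ has the same conditional distribution as the number of such final segments. That number is at most the value of $J(k/b)$ for the reverse of the whole ordering. Hence $\EE[F(L_l)]\le T(k/b)$ by \eqref{chain}.

If $L_l\ge L_{l'}+2$, then $L_{l'}\le L_l-1\le k-L_{l'}$, so $c_{L_{l'}}\le c_{L_l-1}$. Moving one unit from $L_l$ to $L_{l'}$ therefore does not increase $\sum F(L_l)$. It follows that $\sum F(L_l)\ge bF(j)+ic_j$, which proves the first inequality.

Fix $j$ and call the middle expression $\Psi_k$. It equals $M_k$ for $i=0$ and $i=b$, so it suffices to show that it is log-concave in $i$. For $0\le i<b$, Pascal's rule and $k-j+1=(b-1)j+i$ give
\[
\frac{\Psi_{k+1}}{\Psi_k}=1+x-\frac{i}{i+bF(j)/c_j}\left(x-\frac{j+1}{k-j+1}\right).
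\]
The subtracted term vanishes at $i=0$. For $i\ge1$ both of its factors are nonnegative and increasing in $i$, since $\binom kl/\binom kj$ decreases with $k$ for $l<j$.
\end{proof}

For general $\delta$ we use a standard fourth moment estimate (compare \cite{berger}).

\begin{lem}\label{fourth}
If $\EE[Z]=0$, $\EE[Z^2]=v^2$ and $\EE[Z^4]\le Bv^4$, where $v\ge0$ and $B\ge1$, then
\[
\PP\left[Z\le-\frac{v}{4\sqrt B}\right]\ge\frac1{16B}.
\]
\end{lem}
\begin{proof}
Assume $v>0$, and call the probability $q$. H\"older's inequality gives $\EE|Z|\ge v/\sqrt B$, so the negative part of $Z$ has mean at least $v/(2\sqrt B)$. By Cauchy--Schwarz this mean is at most $v/(4\sqrt B)+v\sqrt q$.
\end{proof}

For the rest of this section we assume $\rho>1$, and we consider a sequence of systems of weights with $k\to\infty$. Limits are taken along this sequence.

We have $\EE[Z_i]=0$ and $\EE[Z_i^2]=\frac{i(k-i)}{k(k-1)}V\le V$. By a theorem of Hoeffding \cite[Theorem 4]{hoeffding}, a continuous convex function of a sample sum has no larger mean under sampling without replacement than under sampling with replacement. Hence $\EE[Z_i^4]\le\sum\xi_\nu^4+3V^2\le4V^2$. By Lemma \ref{fourth} there is an $\alpha>0$, depending only on $\delta$, such that
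\begin{equation}\label{spread}
\PP[Z_i\le-\alpha\sqrt V]\ge\alpha\qquad\text{if $i=\delta k+O(1)$ and $k$ is large.}
\end{equation}
The ratio $c_i/c_{i-1}$ decreases with $i$, and tends to $\rho$ when $i=\delta k+O(1)$. For such $i$, Stirling's formula gives
\begin{equation}\label{stirling}
F(i)\sim\frac{c_i}{\rho-1}\sim N_k\rho^{i-\delta k},\qquad\text{where }
N_k=\frac{2^{\sigma k}}{(\rho-1)\sqrt{2\pi\delta(1-\delta)k}}.
\end{equation}

When $\delta=a/b$ we need a further construction, based on Katona's circle method \cite{katona}. Suppose that $0\le i_1,\dots,i_b\le r$ have sum $ar$. Arrange an $r$-element set at random around a circle, and lay arcs of lengths $i_1,\dots,i_b$ end to end. Each arc is a uniformly random subset of its size, and each element lies in exactly $a$ arcs. We call this a \emph{random cover}.

Now let $r\le k$ with $r\equiv k\pmod b$, and put $u=\delta(k-r)$. Choose a uniformly random $r$-element set $R\subseteq\{1,\dots,k\}$, and then a random cover $B_1,\dots,B_b$ of its complement by sets of size $u$. Given reals $t_1,\dots,t_b$ with sum $ak$, let $Y_l(i)$ be the proportion of $i$-element sets $E\subseteq R$ with $w(B_l\cup E)\le t_l$. Then $\EE[Y_l(i)]=y(u+i,t_l)$. Call $R$ \emph{good} if $\sum_{\nu\in R}|\xi_\nu|\le1/b$, and \emph{bad} otherwise.

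\begin{lem}\label{local}
If $R$ is good, then
\[
\sum_{l=1}^b\sum_{i=0}^rY_l(i)\ge(ar+1)\Big(1-\sum_{l=1}^bY_l(r)\Big).
\]
\end{lem}
\begin{proof}
Each $Y_l(r)$ is $0$ or $1$, so we may assume that all are $0$. Let $i_l$ be least with $Y_l(i_l)<1$. The left side is at least $\sum i_l+\sum Y_l(i_l)$. Choose $E_l\subseteq R$ of size $i_l$ with $w(B_l\cup E_l)>t_l$. Summing over $l$ gives $\sum w(E_l)>aw(R)$, so
\[
\sum_li_l-ar>a\xi(R)-\sum_l\xi(E_l)\ge-b\sum_{\nu\in R}|\xi_\nu|\ge-1.
\]
We are done unless $\sum i_l=ar$. In that case take a random cover $E'_1,\dots,E'_b$ of $R$ with sizes $i_1,\dots,i_b$. Since $\sum w(B_l\cup E'_l)=\sum t_l$, some $l$ always has $w(B_l\cup E'_l)\le t_l$. Thus $\sum Y_l(i_l)\ge1$.
\end{proof}

\begin{lem}\label{mean}
Suppose that $V=O(1)$, and that $t$ and the $t_l$ below are all $\delta k+O(1)$.
\begin{enumerate}
\item[(i)] The variables $J(t)-\delta k$ are uniformly integrable, and $\EE[J(t)]\ge t-o(1)$.
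\item[(ii)] If $\delta=a/b$ and $t_1+\dots+t_b=ak$, then $\sum_l\EE[J(t_l)]\ge ak+1-o(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $w(A_i)=i+Z_i$, Chebyshev's inequality gives
\begin{equation}\label{tails}
y(i,t)\le\frac V{(i-t)^2}\quad(i>t),\qquad 1-y(i,t)\le\frac V{(t-i)^2}\quad(i<t).
\end{equation}
This proves uniform integrability. Write $J=J(t)$ and $i_0=\lfloor t\rfloor$. Each increment $Z_{i+1}-Z_i$ has mean absolute value at most $\sqrt{V/k}$, and $J-i_0$ is tight, so $Z_J-Z_{i_0}\to0$ in probability. Outside the event $J=k+1$, which has probability $o(1)$, we have $J+Z_J>t$. The negative part of $J-t+Z_{i_0}$ therefore tends to zero in probability. It is uniformly integrable, so it also tends to zero in mean. As $\EE[Z_{i_0}]=0$, this proves (i).

For (ii) we may assume that $k$ lies in a fixed class modulo $b$. Fix a large $r$ in that class. By Markov's inequality, $R$ is bad with probability at most $br\sqrt{V/k}=o(1)$. Since $u=\delta k-\delta r$, we see from \eqref{tails} that $y(u+r,t_l)=O(r^{-2})$ and $\sum_{i<u}y(i,t_l)=u-O(1/r)$. Taking expectations in Lemma \ref{local}, we get
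\[
\sum_l\EE[J(t_l)]\ge bu+ar+1-O(1/r)-o(1).
\]
Here $bu+ar=ak$, and $r$ can be taken arbitrarily large.
\end{proof}

The next notion is known as complete mixability; see \cite{wang}.

\begin{defn}
A random variable $X$ is \emph{$b$-mixable} if there are $b$ random variables on a common probability space, each distributed as $X$, whose sum is constant.
\end{defn}

\begin{thm}\label{lower}
Let $G$ be a positive random variable on a finite probability space $\Omega$, both independent of $k$. For each system of weights in our sequence, let $h$ be a random variable on $\Omega$ with mean zero, which is $b$-mixable if $\delta=a/b$. Then
\[
\liminf\frac{\EE[G\,T(\delta k+h)]}{N_k}\ge\rho^\eta\exp(\EE[\log G]).
\]
\end{thm}
\begin{proof}
We may assume that every point of $\Omega$ has positive probability and, passing to a subsequence, that the lower limit is a finite limit. Let $h^*=\max h\ge0$. Suppose that $V+h^*\to\infty$ along a subsequence. For fixed $r$ and $i=\lfloor\delta k\rfloor+r$ we then eventually have $i-\alpha\sqrt V\le\delta k+h^*$, so by \eqref{spread} and \eqref{stirling},
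\[
T(\delta k+h^*)\ge\alpha c_i\ge(\alpha-o(1))(\rho-1)\rho^{r-1}N_k.
\]
For large $r$ this is a contradiction. So $V$ and $h^*$ are bounded, and then $h$ is bounded because its mean is zero.

Take the random ordering to be independent of the point of $\Omega$. By Lemma \ref{mean}(i), along a subsequence the pair $(G,J(\delta k+h)-\delta k)$ converges in distribution to a pair $(G,U)$, the means converge, and $\EE[U]\ge0$. If $\delta=a/b$, take copies $h_1,\dots,h_b$ of $h$ with sum zero, apply Lemma \ref{mean}(ii) with $t_l=\delta k+h_l$, and average. This gives $\EE[U]\ge1/b$. In either case $\EE[U]\ge\eta$. By \eqref{chain}, \eqref{stirling}, Fatou's lemma and Jensen's inequality, the limit is at least
\begin{equation}\label{jensen}
\EE[G\rho^U]\ge\rho^{\EE[U]}\exp(\EE[\log G])\ge\rho^\eta\exp(\EE[\log G]),
\end{equation}
as required.
\end{proof}

Near equality the asymptotic bound improves to an exact one.

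\begin{thm}\label{exact}
If $T(\delta k)\le(\rho^\eta+o(1))N_k$, then $T(\delta k)\ge M_k$ for all but finitely many terms of the sequence.
\end{thm}
\begin{proof}
It is enough to show that every subsequence has a term with $T(\delta k)\ge M_k$, so we may pass to subsequences freely. Run the previous proof with $G=1$ and $h=0$. We find that $V=O(1)$ and that equality holds in \eqref{jensen}, so $U=\eta$ almost surely. Hence there are integers $j$, depending on $k$, with $j-\delta k\to\eta$ and $\PP[J(\delta k)=j]\to1$. Write
\[
y(i)=y(i,\delta k),\qquad \eps=y(j),\qquad\eps'=1-y(j-1),\qquad\Delta_i=y(i)-\mathbf 1_{i<j}.
\]
Then $\eps\to0$, and
\begin{equation}\label{difference}
T(\delta k)-F(j)=\sum_ic_i\Delta_i,\qquad -\eps'\le\Delta_i\le0\quad(i<j),\qquad\Delta_i\ge0\quad(i\ge j).
\end{equation}

\emph{Suppose first that $\delta$ is irrational.} Since $\eps\to0$, \eqref{spread} forces $j-\delta k>\alpha\sqrt V$ for large $k$. Thus $F(j)=M_k$ and $V\to0$. Choose a uniformly random pair of sets $A,A'$ of sizes $j-1,j$, subject to being disjoint if $\delta<\frac12$, and to having disjoint complements if $\delta>\frac12$. Put $Z=\xi(A)$ and $Z'=\xi(A')$. Then
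\[
\EE[Z'\mid A]=-\kappa Z,\qquad\EE[Z\mid A']=-\kappa'Z',
\]
where $\kappa$ and $\kappa'$ tend to $\kappa_0=\min(\delta,1-\delta)/\max(\delta,1-\delta)<1$. Both conditional variances are at most $V$.

Let $\lambda=\kappa_0(1-\kappa_0^2)/4$, and consider the event that $w(A)>\delta k$ and $|Z'+\kappa Z|\le\lambda$. By Chebyshev's inequality, conditionally on $A$, its probability is at least $\eps'(1-V/\lambda^2)$. On this event $Z\ge1-o(1)$. So for large $k$ we have $Z'\le-\kappa_0/2$, whence $w(A')\le\delta k$, and also
\[
Z+\kappa'Z'\ge(1-\kappa\kappa')Z-\lambda\ge\lambda.
\]
By Chebyshev's inequality, now conditionally on $A'$, the probability is at most $\eps V/\lambda^2$. Thus $\eps'\le o(1)\eps$, and \eqref{difference} and \eqref{stirling} give $T(\delta k)-M_k\ge c_j\eps-F(j)\eps'\ge0$ for large $k$.

\emph{Now suppose that $\delta=a/b$.} For large $k$ we have $j=\delta k+1/b$, so $F(j)=M_k$ and $k$ lies in a fixed class modulo $b$. A random cover of $\{1,\dots,k\}$ with sizes $j-1,j,\dots,j$ always contains a set of weight at most $\delta k$, so $\eps'\le(b-1)\eps$.

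Fix a large $r\equiv k\pmod b$, take every $t_l=\delta k$ in Lemma \ref{local}, and put $j'=j-u=(ar+1)/b$. The random variable $\Sigma=\sum_l\sum_iY_l(i)-(ar+1)$ has mean $b\sum_{i=u}^{u+r}\Delta_i$. By Lemma \ref{local} and the monotonicity of $Y_l$,
\[
\Sigma\ge-(ar+1)\sum_lY_l(r)-\mathbf 1_{R\text{ bad}}\;j'\sum_l(1-Y_l(j'-1)).
\]
Let $E$ be a uniformly random subset of $R$ of size $j'-1$. The mean of $\mathbf 1_{R\text{ bad}}(1-Y_l(j'-1))$ is the probability that $w(B_l\cup E)>\delta k$ and $R$ is bad. The first of these events has probability $\eps'$. Given $B_l\cup E=A$, the set $R$ consists of a uniformly random subset of $A$ and one of its complement, of fixed sizes. Both $A$ and its complement have $\gg k$ elements, so $\sum_{\nu\in R}|\xi_\nu|$ has conditional mean $O(r\sqrt{V/k})$. Thus $R$ is bad with conditional probability $o(1)$, uniformly in $A$. It follows that
\begin{equation}\label{window}
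\sum_{i=u}^{u+r}\Delta_i\ge-(ar+1)y(u+r)-o(1)\eps.
\end{equation}
For large $k$, the $c_i$ increase on $u\le i\le u+r$, so $(c_i-c_{j-1})\Delta_i\ge0$ there. By \eqref{difference},
\[
T(\delta k)-M_k\ge c_{j-1}\sum_{i=u}^{u+r}\Delta_i+(c_j-c_{j-1})\eps+(c_{u+r}-c_{j-1})y(u+r)-F(u)\eps'.
\]
By \eqref{window} and \eqref{stirling}, the right side divided by $c_{j-1}$ is at least
\[
\big(\rho^{r-j'+1}-ar-2-o(1)\big)y(u+r)+\Big(\rho-1-\frac{(b-1)\rho^{1-j'}}{\rho-1}-o(1)\Big)\eps.
\]
Since $j'=\delta r+1/b$, both coefficients are eventually positive if $r$ was chosen large enough.
\end{proof}

\section{Random factorizations of prime powers and their entropies}

Recall that $\tau_z$ is multiplicative, with $\tau_z(p^m)=z(z+1)\cdots(z+m-1)/m!$. In particular $\tau_1=1$ and $\tau_2=\tau$. For each $p^m\|n$, independently choose a uniformly random permutation of $m$ letters, and write down a factor $p^\ell$ for each of its cycles, $\ell$ being the length of the cycle. This gives a random factorization $n=q_1\cdots q_k$, in which $k$ is also random. Write $q_A=\prod_{\nu\in A}q_\nu$.

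\begin{lem}\label{cycles}
For $z,z'>0$ and $d\mid n$,
\[
\EE\Big[\sum_{A:\,q_A=d}z^{|A|}(z')^{k-|A|}\Big]=\tau_z(d)\tau_{z'}(n/d).
\]
In particular $\EE[z^k]=\tau_z(n)$. Moreover, $\tau_{2^t}(n)\le\tau(n)^t$ for $0\le t\le1$, and the reverse inequality holds for $t\ge1$.
\end{lem}
\begin{proof}
It is enough to prove the identity for $n=p^m$ and $d=p^j$. A permutation together with a set of its cycles of total length $j$ amounts to a set of $j$ letters, a permutation of those letters, and a permutation of the others. The sum of $z^{\#\text{cycles}}$ over all permutations of $j$ letters is $j!\,\tau_z(p^j)$, and the identity follows. The case $d=n$ gives $\EE[z^k]$. The last claim is Jensen's inequality applied to $2^k$.
\end{proof}

\begin{lem}\label{ent}
Suppose that $(\beta,\delta)\ne(0,\frac12)$ and $m\ge2$. There is a random variable $X_m$ with support $\{0,\dots,m\}$ and mean $\delta m$, which is $b$-mixable if $\delta=a/b$, and whose entropy $H(X_m)$ in bits satisfies
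\[
H(X_m)+\beta\,\EE[\log_2(X_m+1)]>\sigma\log_2(m+1).
\]
\end{lem}
\begin{proof}
We define $X_m$ for all $m\ge0$. Let $\theta=1/\min(\delta,1-\delta)$. Choose a permutation of $m$ letters with probability proportional to $\theta^{\#\text{cycles}}$, keep each cycle independently with probability $\delta$, and let $X_m$ be the total length kept. Its mean is $\delta m$. If $\delta=a/b$, label the cycles with independent uniform residues modulo $b$, and form the $l$th copy of $X_m$ by keeping the labels $l+1,\dots,l+a$. These $b$ copies have sum $am$. By Lemma \ref{cycles},
\[
\PP[X_m=j]=\frac{\tau_{\theta\delta}(p^j)\,\tau_{\theta(1-\delta)}(p^{m-j})}{\tau_\theta(p^m)}.
\]
Strict concavity gives $\EE[\log_2(X_m+1)]>\delta\log_2(m+1)$ for $m\ge2$. If $\delta=\frac12$, then $X_m$ is uniform and $\beta>0$, so we are done. Otherwise it suffices to prove
\begin{equation}\label{entropy}
H(X_m)>H(\delta)\log_2(m+1)\qquad(m\ge2).
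\end{equation}
Replacing $\delta$ by $1-\delta$ replaces $X_m$ by $m-X_m$, so we may assume $\delta<\frac12$.

Put $\gamma=(1-\delta)/\delta>1$ and $\kappa=H(\delta)<1$. Now $\PP[X_m=j]$ is proportional to $\tau_\gamma(p^{m-j})$. So $X_m=0$ with probability $\gamma/(m+\gamma)$, and conditionally on being nonzero it is distributed as $1+X_{m-1}$. The numbers $E_m=H(X_m)\log2-\kappa\log(m+1)$ therefore satisfy $(m+\gamma)E_m=mE_{m-1}+f(m)$, where
\[
f(m)=(m+\gamma)\log(m+\gamma)-\gamma\log\gamma-(1-\kappa)m\log m-\kappa(m+\gamma)\log(m+1).
\]
As $E_0=E_1=0$, we have $f(1)=0$, and it is enough to show that $f'(m)>0$ for real $m\ge1$. With $g=\gamma-1$ and $u=1/(m+1)$,
\[
f'(m)=\phi(u):=\log(1+gu)-(1-\kappa)\log(1-u)-\kappa gu.
\]
We have $\phi(0)=0$ and
\[
\frac{1+gu}{u}\,\phi'(u)=\frac{(1-\kappa)\gamma}{u(1-u)}-\kappa g^2.
\]
So $\phi'$ is positive near $0$ and changes sign at most once on $(0,\frac12]$. It remains to check that $\phi(\frac12)>0$. Expanding in $v=1-2\delta\in(0,1)$, we find
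\[
\frac2g\,\phi\Big(\frac12\Big)=\frac{2\gamma\log\gamma}{\gamma^2-1}-H(\delta)
=\sum_{i\ge1}\frac{v^{2i}}{2i-1}\left(\frac1{2i\log2}-\frac2{2i+1}\right).
\]
The first coefficient is positive, all the others are negative, and their sum is $1-1=0$. Since $v^{2i}<v^2$ for $i\ge2$, the series is positive.
\end{proof}

\begin{rem}
The recursion shows that for $\delta\le\frac12$ the variable $X_m$ is the one constructed in \cite[Lemma 1]{brady}, and the induction proving \eqref{entropy} is a version of the one there. We have included it because we need strict inequality for this particular distribution. The mixability is the additional ingredient.
\end{rem}

\section{Sharp divisor sum inequalities}

For coprime $n_1,n_2$ we have $S(n_1n_2)\ge S(n_1)S(n_2)$. If $n=p_1\cdots p_k>1$ is squarefree, then $S(n)=T(\delta k)$ for the weights $w_\nu=k\log p_\nu/\log n$.

For squarefull $n$, define a random divisor $D$ by giving each $p^m\|n$ an independent exponent distributed as $X_m$. Put $P(d)=\PP[D=d]$ and $G=\tau(D)^\beta/P(D)$. Then
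\begin{equation}\label{sample}
S(n)=\EE[G\,\mathbf 1_{D\le n^\delta}],\qquad
\EE[\log_2G]=\sum_{p^m\|n}\big(H(X_m)+\beta\,\EE[\log_2(X_m+1)]\big).
\end{equation}
We first use the method of \cite{brady} to show that squarefull numbers are far from extremal.

\begin{lem}\label{full}
If $(\beta,\delta)\ne(0,\frac12)$, there is a $c>0$ such that $S(n)\gg\tau(n)^{\sigma+c}$ for all squarefull $n$.
\end{lem}
\begin{proof}
We have $S(p^m)\ge(\delta m)^{1+\beta}/(1+\beta)$ and $\sigma<1+\beta$. So there are $c>0$ and $m_0$ such that $S(p^m)\ge(m+1)^{\sigma+c}$ for $m\ge m_0$. By supermultiplicativity we may assume that all exponents in $n$ are less than $m_0$. After decreasing $c$, Lemma \ref{ent} and \eqref{sample} give $\EE[\log_2G]\ge(\sigma+2c)\log_2\tau(n)$.

The finitely many variables $X_m-\delta m$ satisfy the hypothesis of Lemma \ref{fourth} with a common $B\ge3$, and this hypothesis is preserved by scaling and by independent sums. Applying the lemma to $\log D-\delta\log n$ gives $\PP[D\le n^\delta]\ge1/(16B)$. Also $\log_2G$ has variance $O(\omega(n))$, so outside an event of probability at most $1/(32B)$ it is within $O(\sqrt{\omega(n)})$ of its mean. Since $\omega(n)\le\log_2\tau(n)$, we obtain
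\[
S(n)\ge\frac1{32B}\,\tau(n)^{\sigma+2c}\,2^{-O(\sqrt{\omega(n)})}\gg\tau(n)^{\sigma+c}.\qedhere
\]
\end{proof}

\begin{thm}\label{result}
If $\rho>1$, then
\[
\liminf_{\tau(n)\to\infty}\frac{\sqrt{\omega(n)}\,S(n)}{\tau(n)^\sigma}=K.
\]
In any sequence along which this lower limit is attained, all but finitely many terms are squarefree and satisfy $S(n)\ge M_{\omega(n)}$.
\end{thm}
\begin{proof}
Call the quotient $Q(n)$, and let $\eta_k=\lfloor\delta k\rfloor+1-\delta k$. By \eqref{stirling},
\begin{equation}\label{Mk}
M_k\sim N_k\rho^{\eta_k}=K\rho^{\eta_k-\eta}\,\frac{2^{\sigma k}}{\sqrt k}.
\end{equation}
Since $\liminf\eta_k=\eta$, the examples \eqref{example} show that $\liminf Q(n)\le K$.

Take any sequence with $\tau(n)\to\infty$ and $\limsup Q(n)\le K$. Write $n=n_1n_2$, where $n_1$ is the product of the $k$ primes dividing $n$ exactly once. Theorem \ref{lower} with $G=1$ and $h=0$, together with the trivial bound $S(n_1)\ge1$ for bounded $k$, gives $S(n_1)\gg2^{\sigma k}/\sqrt{k+1}$. By Lemma \ref{full}, $Q(n)\gg\tau(n_2)^c$. So $\tau(n_2)$ is bounded, $k\to\infty$, and $\omega(n)\sim k$.

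Consider a subsequence on which $n_2$ has a fixed list of exponents. Form $D$ and $G$ from $n_2$, regarding them as functions of the exponent vector of $D$. The probability space and $G$ are then fixed. Form the weights from $n_1$, and put
\[
h=\frac{k\,(\delta\log n_2-\log D)}{\log n_1}.
\]
Then $S(n)=\EE[G\,T(\delta k+h)]$ and $\EE[h]=0$. If $\delta=a/b$, using the coupling of Lemma \ref{ent} independently at each prime shows that $h$ is $b$-mixable. By Theorem \ref{lower}, along this subsequence
\[
\liminf Q(n)\ge K\,\frac{\exp(\EE[\log G])}{\tau(n_2)^\sigma}.
\]
The right side equals $K$ if $n_2=1$, and exceeds $K$ otherwise, by \eqref{sample} and Lemma \ref{ent}. Only finitely many lists of exponents occur, so $n$ is eventually squarefree and $Q(n)\to K$. Finally, Theorem \ref{exact} shows that eventually $S(n)\ge M_k$.
\end{proof}

\begin{cor}\label{range}
The constant $C(s)$ is finite if and only if either $\rho>1$ and $s<\sigma$, or $\rho\le1$ and $s\le\log_2(1+2^\beta)$.
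\end{cor}
\begin{proof}
The case $\rho>1$ follows from Theorem \ref{result} and \eqref{Mk}. Let $\rho\le1$. For squarefree $n$ we have $S(n)\le(1+2^\beta)^{\omega(n)}$, which gives necessity. For sufficiency we may decrease $\delta$ to $2^\beta/(1+2^\beta)$, where $\sigma=\log_2(1+2^\beta)$. If $\beta=0$, then $S(n)\ge\tau(n)/2$. Otherwise Lemma \ref{full} reduces us to squarefree $n$. For these, $S(n)=\tau(n)^\sigma\,\PP[D'\le n^\delta]$, where $D'$ contains each prime factor of $n$ independently with probability $\delta$. This probability is $\gg1$ by Lemma \ref{fourth}, as in the proof of Lemma \ref{full}.
\end{proof}

\begin{thm}\label{near}
If $\rho>1$, there is an $s_0<\sigma$ such that $C(s)=C^*(s)$ for $s_0<s<\sigma$. As $s$ increases to $\sigma$,
\[
C(s)\sim\frac1{K\sqrt{2e(\sigma-s)\log2}}.
\]
\end{thm}
\begin{proof}
Put $\eps=(\sigma-s)\log2$. The function $\sqrt t\,e^{-\eps t}$ takes its maximum $(2e\eps)^{-1/2}$ at $t=1/(2\eps)$. For any $\lambda>0$, the set of $k$ with $\eta_k<\eta+\lambda$ has bounded gaps. Taking such a $k$ near $1/(2\eps)$ in \eqref{Mk}, and letting first $\eps$ and then $\lambda$ tend to zero, we get
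\begin{equation}\label{below}
C^*(s)\ge\frac{1-o(1)}{K\sqrt{2e\eps}}.
\end{equation}
In the other direction, every $n>1$ satisfies
\begin{equation}\label{above}
\frac{\tau(n)^s}{S(n)}\le\frac{\sqrt{\omega(n)}\,e^{-\eps\omega(n)}}{Q(n)}\le\frac1{Q(n)\sqrt{2e\eps}}.
\end{equation}
The left side stays bounded when $\tau(n)$ does, so Theorem \ref{result} gives the asymptotic formula.

Suppose that for a sequence of $s$ increasing to $\sigma$ there are integers $n$ with $\tau(n)^s/S(n)>C^*(s)$. Then $\tau(n)\to\infty$, and $Q(n)\le K+o(1)$ by \eqref{below} and \eqref{above}. By Theorem \ref{result}, these $n$ are eventually squarefree with $S(n)\ge M_{\omega(n)}$. This gives $\tau(n)^s/S(n)\le C^*(s)$, a contradiction.
\end{proof}

\begin{thm}\label{unit}
Let $\delta=1/b$ and $s\ge0$. For every $n$,
\[
\tau_{2^s}(n)\le C^*(s)\sum_{\substack{d\mid n\\ d\le n^{1/b}}}\tau_{2^\beta}(d).
\]
The constant is best possible, and the supremum defining it may be restricted to $k\equiv-1\pmod b$. If $\beta\le1\le s$, then $C(s)=C^*(s)$.
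\end{thm}
\begin{proof}
Let $C'\le C^*(s)$ be the restricted supremum. For any weights we have $2^{sk}\le C'T(k/b)$. For $k\ge b-1$ this follows from Theorem \ref{cut}, and for smaller $k$ it holds because $T(k/b)\ge1=M_{b-1}$. Given $n>1$, apply this to the random factorization of section 3, with $w_\nu=k\log q_\nu/\log n$. By Lemma \ref{cycles},
\begin{equation}\label{transfer}
\EE[2^{sk}]=\tau_{2^s}(n),\qquad\EE[T(k/b)]=\sum_{\substack{d\mid n\\ d\le n^{1/b}}}\tau_{2^\beta}(d).
\end{equation}
So the inequality holds with the constant $C'$. By \eqref{example} no constant below $C^*(s)$ works, and hence $C'=C^*(s)$. The last assertion follows from the last assertion of Lemma \ref{cycles}.
\end{proof}

\begin{cor}\label{quarter}
For every $n$,
\[
\tau(n)\le\frac{128}{15}\sum_{\substack{d\mid n\\ d\le n^{1/4}}}\tau(d)
\qquad\text{and}\qquad
\tau(n)\le8\sum_{\substack{d\mid n\\ d\le n^{1/4}}}\tau(d)^{\log_2(15/7)}.
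\]
Neither $128/15$ nor $\log_2(15/7)=1.0995\ldots$ can be lowered.
\end{cor}
\begin{proof}
Take $b=4$ and $\beta=s=1$. For $k=3,7,11,15$ we have $M_k=1,15,243,4091$, so $M_k\ge\frac{15}{128}2^k$, with equality at $k=7$. The last term of $M_{4j-1}$ is $t_j=\binom{4j-1}{j-1}2^{j-1}$. We have $t_5=62016>\frac{15}{128}2^{19}$, and for $j\ge5$,
\[
\frac{t_{j+1}}{t_j}=8\,\frac{(4j+1)(4j+2)(4j+3)}{(3j+1)(3j+2)(3j+3)}\ge8\Big(\frac{23}{18}\Big)^3>16.
\]
So $C(1)=128/15$ by Theorem \ref{unit}.

Next, any weights satisfy
\[
T(k/4)\ge1+\tfrac7{60}(2^k-8).
\]
This is trivial for $k\le3$. For $k=4,5,6$, Theorem \ref{cut} gives the stronger bounds $3,6,10$. For $k\ge7$ it follows from $T(k/4)\ge\frac{15}{128}2^k$. Taking expectations as in \eqref{transfer}, we get
\[
\sum_{\substack{d\mid n\\ 1<d\le n^{1/4}}}\tau(d)\ge\frac7{60}(\tau(n)-8).
\]
For $d>1$ we have $\tau(d)^{\log_2(15/7)}\ge\frac{15}{14}\tau(d)$, so the second sum in the statement is at least $1+\frac18(\tau(n)-8)=\tau(n)/8$. Finally, \eqref{example} with $k=7$ shows that an exponent $\beta$ can work with the constant $8$ only if $128\le8(1+7\cdot2^\beta)$.
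\end{proof}

\end{document}
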